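# A Short Proof of the Pełczyński Property for Tight Subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Saccone's theorem that a tight subspace $X$ of $C(K)$ has the Pełczyński property and a weakly sequentially complete dual. The gliding hump argument is replaced by the weak lower semicontinuity of a single seminorm on $C(K)$. The same proof gives an exact formula for De Blasi's measure of weak noncompactness in $X^*$.

## 1. Introduction and Background

The Pełczyński property, or property (V), is a way of detecting weak compactness by means of series. A series $\sum x_n$ in a Banach space $X$ is *weakly unconditionally Cauchy* (w.u.C.) if $\sum|x^*(x_n)|<\infty$ for all $x^*\in X^*$. An operator is *unconditionally converging* if it sends w.u.C. series to unconditionally convergent series. The space $X$ has the *Pełczyński property* if all such operators from $X$ to Banach spaces are weakly compact.

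Pełczyński [10] established the property for $C(K)$. The disk algebra was treated by Delbaen [5] and Kisliakov [8], and the ball algebras by Bourgain [1].

Let $K$ be a compact Hausdorff space. Following Cole and Gamelin [3], a closed subspace $X\subseteq C(K)$ is called *tight* if, for each $g\in C(K)$, the operator
$$S_g:X\to C(K)/X,\qquad S_gf=gf+X,$$
is weakly compact. Saccone obtained the Pełczyński property first for uniform algebras whose operators $S_g$ are compact [12], and then for all tight subspaces [13, Theorem 2.1]. The latter theorem is the one we reprove. Accounts of the subject appear in the surveys [7] and [14]. Their full texts were not available to us, so the comparison below is with [13].

The proof in [13] starts from James's characterization of weak compactness and two lemmas proved in the bidual. It then runs a gliding hump construction, passing at every stage to a new subsequence of measures and a new weak-star accumulation point. Four inductive conditions, with summable errors, are carried along. Finally, the products $f_n\prod_{j<n}(1-|f_j|)$ are estimated and perturbed into $X$.

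Here we fix one net and use it to define one continuous seminorm $p$ on $C(K)$. The set $\{p>\rho\}$ is weakly open, and this fact does the work of all the extractions and error estimates. The terms of the series are chosen directly in $X$. Pełczyński's theorem for $C(K)$ is not assumed; it is the case $S_g=0$.

Several ingredients are borrowed. Fitting each new function into the room left by its predecessors is Bourgain's idea [1] (see also [15]). Using $S_g$ together with the natural maps $X\to L^1(\mu)$, on the strength of their weak compactness alone, is Saccone's. Lemma 2.2, which plays the role of [13, Lemma 2.4], is a known fact, and we include its proof. It is a form of Grothendieck's criterion for weak compactness (see [6, Chapter XIII]) and of the characterization of weakly compact operators in [11]. The passage to weak sequential completeness goes back to [10]. Our contribution is the argument with $p$.

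Scalars may be real or complex, and $B_X$ denotes the closed unit ball of $X$. We use the Hahn–Banach, Banach–Alaoglu and Riesz representation theorems, and the following textbook facts.

- (Gantmacher) An operator is weakly compact if and only if its adjoint is.
- (Mazur) Norm closed convex sets are weakly closed.
- (Schur) In $\ell^1$, weak-Cauchy sequences converge in norm, and weakly compact sets are norm compact. This is not needed for the Pełczyński property itself.

## 2. The Pełczyński Property

We prove the theorem in the following form.

**Theorem 2.1.** *Let $X\subseteq C(K)$ be tight, and let $E\subset X^*$ be bounded but not relatively weakly compact. Then there are $\rho>0$ and a sequence $\{x_n\}$ in $X$ such that*
$$\sum_{n=1}^\infty|x_n|\le1\ \text{ on }K,\qquad \sup_{x^*\in E}|x^*(x_n)|>\rho\ \text{ for all }n. \tag{2.1}$$
*Consequently $X$ has the Pełczyński property and $X^*$ is weakly sequentially complete.*

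One lemma is needed, and it holds in every Banach space.

**Lemma 2.2.** *Let $X$ be a Banach space, and let $E\subset X^*$ be bounded but not relatively weakly compact. Then there are $\delta>0$ and a net $\{f_\alpha\}$ of unit vectors in $X$ such that $\sup_{x^*\in E}|x^*(f_\alpha)|>\delta$ for all $\alpha$, while $\|Wf_\alpha\|\to0$ for every weakly compact operator $W$ on $X$.*

*Proof.* The weak-star closure of $E$ in $X^{***}$ is weak-star compact, so by hypothesis it contains some $\Phi\notin X^*$. Fix $0<\delta<\operatorname{dist}(\Phi,X^*)$. If $L\subset X^*$ is weakly compact, then $L+\delta B_{X^{***}}$ is weak-star closed and omits $\Phi$. Hence
$$E\not\subseteq L+\delta B_{X^*}\quad\text{for every weakly compact }L\subset X^*. \tag{2.2}$$

Our index set consists of the nonempty absolutely convex weakly compact sets $L\subset X^*$. It is directed by inclusion, since $L_1+L_2\supseteq L_1\cup L_2$. Each set $L+\delta B_{X^*}$ is absolutely convex and weak-star compact in $X^*$. Separating it from a point of $E$, we get a unit vector $f_L\in X$ with
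$$\sup_{x^*\in E}|x^*(f_L)|>\delta+\sup_{x^*\in L}|x^*(f_L)|.$$
The left side is at most $M=\sup_{x^*\in E}\|x^*\|$. If $W:X\to Z$ is weakly compact, then $nW^*(B_{Z^*})$ belongs to the index set for each $n\geq1$, by Gantmacher's theorem. Whenever $L$ contains this set, the last inequality gives $n\|Wf_L\|\le M$. Thus $\|Wf_L\|\to0$. ∎

*Proof of Theorem 2.1.* Extend each member of $E$ to $C(K)$ without increasing its norm, and let $q(h)$ be the supremum of the moduli of these extensions at $h$. Then $q$ is a continuous seminorm on $C(K)$, and $q(x)=\sup_{x^*\in E}|x^*(x)|$ for $x\in X$.

Take $\delta$ and $\{f_\alpha\}$ from Lemma 2.2, and fix $0<r<1$ and $0<\rho<r\delta$. Replace $f_\alpha$ by $rf_\alpha$, so that $\|f_\alpha\|=r$ and $q(f_\alpha)>r\delta$. Define
$$p(g)=\limsup_\beta\, q(gf_\beta),\qquad g\in C(K).$$
This is a continuous seminorm on $C(K)$ with $p(1)>\rho$. The set $\{p\le\rho\}$ is closed and convex, so $\{p>\rho\}$ is weakly open. Call $g\in C(K)$ *good* if $g$ is strictly positive on $K$ and $p(g)>\rho$. In particular, $1$ is good.

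**Claim.** *If $g$ is good, there is an $x\in X$ such that $q(x)>\rho$ and $g-|x|$ is good.*

By tightness, $\operatorname{dist}(gf_\alpha,X)=\|S_gf_\alpha\|\to0$. We can therefore choose $y_\alpha\in X$ with $\varepsilon_\alpha=\|y_\alpha-gf_\alpha\|\to0$. We make three observations.

(a) Since $|y_\alpha|\le rg+\varepsilon_\alpha$ and $\min_K g>0$, the function $g-|y_\alpha|$ is strictly positive for all large $\alpha$.

(b) For each finite positive Radon measure $\mu$ on $K$, the natural map $X\to L^1(\mu)$ factors through the reflexive space $L^2(\mu)$, and so is weakly compact. Therefore
$$\int|y_\alpha|\,d\mu\le\|g\|\int|f_\alpha|\,d\mu+\varepsilon_\alpha\|\mu\|\longrightarrow0 .$$
It follows that $g-|y_\alpha|\to g$ weakly in $C(K)$. As $\{p>\rho\}$ is weakly open, $p(g-|y_\alpha|)>\rho$ for all large $\alpha$.

(c) Since $\limsup_\alpha q(y_\alpha)=p(g)>\rho$, there are arbitrarily large $\alpha$ with $q(y_\alpha)>\rho$.

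Choose $\alpha$ as in (c), large enough for (a) and (b), and put $x=y_\alpha$. This proves the claim.

Apply the claim repeatedly, starting with $g=1$. We obtain $x_1,x_2,\ldots\in X$ such that $q(x_n)>\rho$ and $1-|x_1|-\cdots-|x_n|$ is good, hence positive, for every $n$. This is (2.1).

It remains to draw the two consequences. Represent $x^*\in X^*$ by a measure $\mu$ of the same norm. Then (2.1) gives
$$\sum_n|x^*(x_n)|\le\int\sum_n|x_n|\,d|\mu|\le\|x^*\|, \tag{2.3}$$
so $\sum x_n$ is w.u.C. If $T:X\to Y$ is not weakly compact, Gantmacher's theorem allows us to take $E=T^*(B_{Y^*})$. Then $\|Tx_n\|>\rho$ for all $n$, so $T$ is not unconditionally converging. Hence $X$ has the Pełczyński property.

Finally, suppose $\{x_k^*\}$ is weak-Cauchy in $X^*$ but not weakly convergent. It is bounded and has no weak cluster point, so we may take $E=\{x_k^*:k\ge1\}$. By (2.3), the formula $Rx^*=\{x^*(x_n)\}_n$ defines a bounded operator $R:X^*\to\ell^1$. By Schur's theorem, $\{Rx_k^*\}$ converges in norm. This forces $\sup_k|x_k^*(x_n)|\to0$ as $n\to\infty$, contrary to (2.1). ∎

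## 3. A Note on the Constant

The proof also identifies the best value of $\rho$. For a nonempty bounded set $E\subset X^*$, De Blasi's measure of weak noncompactness [4] is
$$\omega(E)=\inf\{\delta>0: E\subseteq L+\delta B_{X^*}\text{ for some weakly compact }L\subset X^*\}.$$
Put
$$\eta(E)=\sup\Big\{\limsup_n\sup_{x^*\in E}|x^*(x_n)| : x_n\in X,\ \sum_n|x_n|\le1\text{ on }K\Big\}.$$
Krulišová [9] proved $\omega\le\pi\eta$ for $C(K)$, with $2$ in place of $\pi$ for real scalars. See also [2], where $\omega$ is related to contractions from $c_0$ into $C(K)$. We claim no novelty for the case $X=C(K)$ of the next statement.

**Corollary 3.1.** *If $X\subseteq C(K)$ is tight, then $\omega(E)=\eta(E)$ for every nonempty bounded $E\subset X^*$.*

*Proof.* Given $0<\rho<\omega(E)$, choose $0<\delta<\omega(E)$ and $0<r<1$ with $\rho<r\delta$. Then (2.2) holds, and no other property of $\delta$ was used in Section 2. So (2.1) holds with this $\rho$, which gives $\eta(E)\ge\omega(E)$.

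Conversely, suppose $E\subseteq L+\delta B_{X^*}$ with $L$ weakly compact, and let $x_n\in X$ satisfy $\sum|x_n|\le1$. With $R$ as above, $R(L)$ is norm compact in $\ell^1$ by Schur's theorem, so $x_n\to0$ uniformly on $L$. Since $\|x_n\|\le1$, we get $\limsup_n\sup_{x^*\in E}|x^*(x_n)|\le\delta$. Thus $\eta(E)\le\omega(E)$. ∎
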